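\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{\Large\bf An elementary proof of the existence and uniqueness
theorem for QKT connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A QKT connection is a metric quaternionic connection whose torsion is a
3-form of type (1,2)+(2,1). In dimension at least 8, a theorem of Ivanov
decides from the K\"ahler forms whether such a connection exists, shows
that it is unique and gives a formula for it. We derive this theorem from
one identity of almost Hermitian geometry, a few lines of quaternion
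algebra and one contraction. We use neither Nijenhuis tensors nor
representation theory, and we do not need the original hypothesis that the
almost quaternionic structure is quaternionic.
\end{abstract}

\section{Introduction and statement of the result}

An almost quaternionic Hermitian manifold $(M,g,Q)$ is a Riemannian
manifold of dimension $4n$ with a subbundle $Q\subset End(TM)$ spanned,
near each point, by orthogonal almost complex structures $J_1,J_2,J_3$ with
$J_1J_2=-J_2J_1=J_3$. Such a triple is an admissible basis. Connections
preserving $Q$ are called quaternionic, and $M$ is a quaternionic manifold
when one of them has no torsion.

Metric quaternionic connections with skew-symmetric torsion come from
two-dimensional sigma models with (4,0) supersymmetry, where the torsion is
supplied by the Wess--Zumino term. These models led to hyper K\"ahler
geometry with torsion (HKT) \cite{HP} and to quaternionic K\"ahler geometry
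with torsion (QKT) \cite{HOP}. The basic theorem on QKT connections is due
to Ivanov \cite[Theorem 2.2]{Iv}. It says that a quaternionic Hermitian
manifold with $n>1$ has at most one such connection, and has one exactly
when three explicit 3-forms, built from the differentials of the K\"ahler
forms $F_\alpha$, coincide. Their common value is the torsion.

The proof in \cite{Iv} uses Gauduchon's formulas \cite{Ga}, which split
$\nabla^gJ_\alpha$ into a part given by the (1,2)+(2,1)-component of
$dF_\alpha$ and a part given by the Nijenhuis tensor. For existence both
parts have to be matched, so the Nijenhuis tensors must be expressed
through the Lee forms. A second approach starts from the six irreducible
components of the intrinsic torsion of an $Sp(n)Sp(1)$-structure.
Mart\'\i n Cabrera \cite{MC} identified the QKT class in these terms.
Mart\'\i n Cabrera and Swann \cite{MS2} computed the components from the
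$dF_\alpha$ on any almost quaternionic Hermitian manifold, and deduced
another QKT criterion with a simpler statement. Uniqueness alone is known
even without the type condition on the torsion \cite[Section 7]{MS2}; see
also the recent proof of Moroianu and Schwahn \cite[Section 6]{MoS}.

The aim of this note is a short self-contained proof of the whole of
Ivanov's theorem, with its original formulas (Theorem~\ref{main} below).
The point is that the Nijenhuis part never has to be computed. We absorb the
$sp(1)$-connection forms into the connection, so that the problem is to
show that $J_1,J_2,J_3$ are parallel. If the first part of the derivative
vanishes for all three structures, the quaternion relations force the whole
derivative to vanish (Lemma~\ref{rigid}, a variant of Hitchin's lemma
\cite[Lemma 6.8]{Hi}). Necessity, sufficiency and uniqueness then come from
the single identity (\ref{key}) and one contraction. No integrability of
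$Q$ enters, so the theorem holds for all almost quaternionic Hermitian
manifolds with $n>1$. None of the works cited is used in the proof.

\section{Characterisation of the QKT connection}

Let $(M,g,Q)$ be an almost quaternionic Hermitian manifold of dimension
$4n$, with Levi-Civita connection $\nabla^g$ and a local admissible basis
$(J_\alpha)$. Throughout, $(\alpha,\beta,\gamma)$ runs over the cyclic
permutations of $(1,2,3)$, and $\mu,\nu$ are arbitrary indices. With the
conventions of \cite{Iv}, we put
$$
F_\alpha=g(\cdot,J_\alpha\cdot),\qquad
J_\alpha\psi=(-1)^r\psi(J_\alpha\cdot,\dots,J_\alpha\cdot),\qquad
d_\alpha F_\alpha=J_\alpha dF_\alpha,
$$
where $\psi$ is an $r$-form. This action respects wedge products, obeys the
quaternion relations on forms of odd degree, and gives
$J_\alpha F_\beta=-F_\beta$, $J_\alpha F_\gamma=-F_\gamma$. For a 1-form
$\eta$, $(\eta\wedge F_\mu)(X,Y,Z)$ is the cyclic sum of
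$\eta(X)F_\mu(Y,Z)$.

Let $\Lambda^+_\alpha$ be the space of real 3-forms of type (1,2)+(2,1) for
$J_\alpha$. These are the 3-forms which vanish on any three (1,0)-vectors
or, equivalently, satisfy
\begin{equation}\label{type}
\psi(X,Y,Z)=\psi(J_\alpha X,J_\alpha Y,Z)+\psi(J_\alpha X,Y,J_\alpha Z)
+\psi(X,J_\alpha Y,J_\alpha Z).
\end{equation}
Each $J_\mu$ preserves $\Lambda^+_\alpha$, since it preserves or exchanges
the eigenspaces of $J_\alpha$. We denote by $\pi_\alpha$ the type
projection onto $\Lambda^+_\alpha$, and write
$dF_\alpha^+=\pi_\alpha(dF_\alpha)$ and
$(d_\alpha F_\alpha)^+=\pi_\alpha(d_\alpha F_\alpha)=J_\alpha dF_\alpha^+$.
For an orthonormal basis $e_1,\dots,e_{4n}$ we set
$$
(\tr_\mu\psi)(X)=-\frac12\sum_{j}\psi(X,e_j,J_\mu e_j),\qquad
\theta_{\alpha,\mu}=\tr_\mu dF_\alpha^+,\qquad
\theta_\alpha=\theta_{\alpha,\alpha}.
$$
Thus $\theta_\alpha=\tr_\alpha dF_\alpha$ is the usual Lee form
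$\delta F_\alpha\circ J_\alpha$.

We extend all tensors complex linearly, and call complex tangent vectors
$(X,Y,Z)$ an {\it $\alpha$-triple} if
$$
J_\alpha X=-iX,\qquad J_\alpha Y=iY,\qquad J_\alpha Z=iZ.
$$
A real 3-form $\psi$ vanishes on all $\alpha$-triples if and only if
$\pi_\alpha\psi=0$. The eigenspaces of $J_\alpha$ are $g$-isotropic, and
$J_\beta$, $J_\gamma$, $\nabla^g_UJ_\alpha$ exchange them, because they
anticommute with $J_\alpha$. Hence $F_\beta$, $F_\gamma$,
$\nabla^g_UF_\alpha$ vanish on two vectors of opposite types. On an
$\alpha$-triple we therefore have
\begin{gather}
(\nabla^g_XF_\alpha)(Y,Z)=dF_\alpha(X,Y,Z)=i\,d_\alpha F_\alpha(X,Y,Z),
\label{a}\\
(\eta\wedge F_\beta)(X,Y,Z)=\eta(X)F_\beta(Y,Z),\label{b}\\
F_\gamma(Y,Z)=-iF_\beta(Y,Z),\qquad (J_\alpha\eta)(X)=i\eta(X).\label{c}
\end{gather}
In particular $J_\alpha\eta\wedge F_\gamma$ agrees with
$\eta\wedge F_\beta$ on $\alpha$-triples. It agrees with
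$-\eta\wedge F_\beta$ on three (1,0)-vectors, where $J_\alpha\eta=-i\eta$.
So
\begin{equation}\label{proj}
\pi_\alpha(\eta\wedge F_\beta)
=\frac12\left(\eta\wedge F_\beta+J_\alpha\eta\wedge F_\gamma\right).
\end{equation}

The metric connection with torsion 3-form $T$ is
$\nabla=\nabla^g+\frac12T$, that is,
$g(\nabla_XY,Z)=g(\nabla^g_XY,Z)+\frac12T(X,Y,Z)$. It is quaternionic
exactly when there are 1-forms $\omega_1,\omega_2,\omega_3$ with
\begin{equation}\label{quat}
\nabla J_\alpha=-\omega_\beta\otimes J_\gamma+\omega_\gamma\otimes J_\beta,
\qquad\alpha=1,2,3.
\end{equation}

\noindent{\bf Definition.} A {\it QKT connection} is a quaternionic
connection $\nabla^g+\frac12T$ with
$T\in\Lambda^+_1\cap\Lambda^+_2\cap\Lambda^+_3$.

\medskip
\noindent{\bf Remark 1.} As is known from \cite{HOP}, this does not depend
on the admissible basis. Indeed, let $J=\sum a_\mu J_\mu$ with
$\sum a_\mu^2=1$, and put
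$\Delta_J\psi=-\psi(J\cdot,\cdot,\cdot)-\psi(\cdot,J\cdot,\cdot)
-\psi(\cdot,\cdot,J\cdot)$. This operator is linear in $J$ and multiplies
$(p,q)$-forms by $i(q-p)$. So $\psi$ has type (1,2)+(2,1) for $J$ if and
only if $\Delta_J^2\psi=-\psi$, and then $\Delta_J\psi=J\psi$. If $T$ lies
in all three spaces $\Lambda^+_\mu$, so does $J_\nu T$, and
$\Delta_J^2T=\sum a_\mu a_\nu J_\mu J_\nu T=-T$.

\medskip
We begin with the fact which replaces the Nijenhuis tensors.

\begin{lem}\label{rigid}
Let $D$ be a metric connection with arbitrary torsion. If
$(D_XF_\alpha)(Y,Z)=0$ for every $\alpha$ and every $\alpha$-triple, then
$DJ_1=DJ_2=DJ_3=0$.
\end{lem}
\Proof The endomorphism $S_\alpha(X)=D_XJ_\alpha$ anticommutes with
$J_\alpha$, and $(D_XF_\alpha)(Y,Z)=g(Y,S_\alpha(X)Z)$. For an
$\alpha$-triple, $S_\alpha(X)Z$ is thus a (0,1)-vector which pairs to zero
with every (1,0)-vector, so it vanishes. Take $X=U+iJ_\alpha U$ and
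$Z=V-iJ_\alpha V$ with $U,V$ real. The imaginary part gives
$$
S_\alpha(J_\alpha U)=S_\alpha(U)J_\alpha=-J_\alpha S_\alpha(U).
$$
Put $B_\gamma(U)=S_\alpha(U)J_\beta+J_\beta S_\alpha(U)$. Then
\begin{equation}\label{B}
B_\gamma(J_\alpha U)=S_\alpha(U)J_\gamma+J_\gamma S_\alpha(U)=-B_\beta(U),
\end{equation}
where the second equality is the derivative of
$J_\alpha J_\gamma+J_\gamma J_\alpha=0$. Replacing $U$ by $J_\beta U$, we
get $B_\gamma(J_\gamma U)=-B_\beta(J_\beta U)$. The three endomorphisms
$B_\mu(J_\mu U)$ are pairwise opposite, hence zero. By the definition of
$B_\gamma$ and (\ref{B}), $S_\alpha(U)$ now anticommutes with each of
$J_1,J_2,J_3$, and therefore with $J_1J_2J_3=-id$. Thus $S_\alpha=0$. \QED

The next statement contains both directions of the theorem.

\begin{pro}\label{crit}
Let $T$ be any 3-form and $\omega_1,\omega_2,\omega_3$ any 1-forms, and put
$C_\alpha=\omega_\beta-J_\alpha\omega_\gamma$. Then
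$\nabla=\nabla^g+\frac12T$ satisfies (\ref{quat}) if and only if
\begin{equation}\label{eq}
\pi_\alpha T=\pi_\alpha\left(d_\alpha F_\alpha-C_\alpha\wedge F_\beta\right),
\qquad\alpha=1,2,3.
\end{equation}
\end{pro}
\Proof The connection $D=\nabla-\frac12\sum_\mu\omega_\mu\otimes J_\mu$ is
metric, and
$DJ_\alpha=\nabla J_\alpha+\omega_\beta\otimes J_\gamma
-\omega_\gamma\otimes J_\beta$. So (\ref{quat}) says that all $J_\alpha$
are $D$-parallel. We have
\begin{align*}
(D_XF_\alpha)(Y,Z)={}&(\nabla^g_XF_\alpha)(Y,Z)
-\tfrac12T(X,J_\alpha Y,Z)-\tfrac12T(X,Y,J_\alpha Z)\\
&+\omega_\beta(X)F_\gamma(Y,Z)-\omega_\gamma(X)F_\beta(Y,Z).
\end{align*}
On an $\alpha$-triple the torsion terms add up to $-iT(X,Y,Z)$, and the
second line equals $-iC_\alpha(X)F_\beta(Y,Z)$ by (\ref{c}). With (\ref{a})
and (\ref{b}), this gives
\begin{equation}\label{key}
(D_XF_\alpha)(Y,Z)
=i\left(d_\alpha F_\alpha-C_\alpha\wedge F_\beta-T\right)(X,Y,Z).
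\end{equation}
Hence (\ref{quat}) implies (\ref{eq}). The converse follows from
(\ref{key}) and Lemma~\ref{rigid}. \QED

One contraction will identify the forms $C_\alpha$.

\begin{lem}\label{trace}
The operator $L_\alpha=J_\beta\tr_\alpha+\tr_\gamma$ vanishes on
$\Lambda^+_\beta$, and $L_\alpha(\eta\wedge F_\gamma)=2(n-1)\eta$ for every
1-form $\eta$.
\end{lem}
\Proof Let $\psi\in\Lambda^+_\beta$ and $f_j=J_\beta e_j$. Identity
(\ref{type}) for $J_\beta$, at $(X,e_j,J_\gamma e_j)$, reads
$$
\psi(X,e_j,J_\gamma e_j)+\psi(X,f_j,J_\gamma f_j)
=\psi(J_\beta X,e_j,J_\alpha e_j)+\psi(J_\beta X,f_j,J_\alpha f_j).
$$
As $(f_j)$ is also an orthonormal basis, the sum over $j$ gives
$\tr_\gamma\psi=-J_\beta\tr_\alpha\psi$. Next, expanding the wedge product,
we find
$\tr_\mu(\eta\wedge F_\nu)=2n\delta_{\mu\nu}\eta+\eta\circ J_\mu J_\nu$.
Hence $\tr_\gamma(\eta\wedge F_\gamma)=(2n-1)\eta$ and
$\tr_\alpha(\eta\wedge F_\gamma)=J_\beta\eta$, which gives the second
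claim. \QED

We can now prove Ivanov's theorem, without assuming that $Q$ is
quaternionic.

\begin{thm}\label{main}
Let $(M,g,Q)$ be an almost quaternionic Hermitian manifold of dimension
$4n$, $n>1$, and put
$$
K_\alpha=\frac1{1-n}\left(J_\beta\theta_\alpha+\theta_{\alpha,\gamma}\right).
$$
A QKT connection exists if and only if, near each point, one (and then
every) admissible basis satisfies, for $\alpha=1,2,3$,
\begin{equation}\label{cond}
(d_\alpha F_\alpha)^+-(d_\beta F_\beta)^+
=\frac12\bigl(K_\alpha\wedge F_\beta-J_\beta K_\beta\wedge F_\alpha
-(K_\beta-J_\alpha K_\alpha)\wedge F_\gamma\bigr).
\end{equation}
The QKT connection is then unique, and for each $\alpha$ it equals
\begin{equation}\label{conn}
\nabla=\nabla^g+\frac12\Bigl((d_\alpha F_\alpha)^+
-\frac12\bigl(J_\alpha K_\alpha\wedge F_\gamma
+K_\alpha\wedge F_\beta\bigr)\Bigr).
\end{equation}
\end{thm}
\Proof Put $T_\alpha=\pi_\alpha(d_\alpha F_\alpha-K_\alpha\wedge F_\beta)$.
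By (\ref{proj}), condition (\ref{cond}) says that $T_1=T_2=T_3$, and
(\ref{conn}) says that $\nabla=\nabla^g+\frac12T_\alpha$.

Let $\nabla$ be a QKT connection with torsion $T$, and take any admissible
basis. Proposition~\ref{crit} and (\ref{proj}) give
$T=J_\alpha dF_\alpha^+
-\frac12(C_\alpha\wedge F_\beta+J_\alpha C_\alpha\wedge F_\gamma)$.
Applying $J_\alpha$, we obtain
$$
dF_\alpha^++\frac12C_\alpha\wedge F_\gamma
=-J_\alpha T+\frac12J_\alpha C_\alpha\wedge F_\beta .
$$
Both terms on the right lie in $\Lambda^+_\beta$, and
$L_\alpha(dF_\alpha^+)=(1-n)K_\alpha$ by definition. So Lemma~\ref{trace}
gives $(1-n)K_\alpha+(n-1)C_\alpha=0$. Thus $C_\alpha=K_\alpha$ and
$T=T_\alpha$ for each $\alpha$. This proves (\ref{cond}), (\ref{conn}) and
uniqueness.

Conversely, suppose that $T_1=T_2=T_3$ and call this form $T$. It lies in
every $\Lambda^+_\alpha$, because $T_\alpha$ does. Define
\begin{equation}\label{omega}
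\omega_\alpha=\frac12\left(K_\gamma+J_\gamma K_\alpha+J_\beta K_\beta\right).
\end{equation}
Then
$$
2C_\alpha=(K_\alpha+J_\alpha K_\beta+J_\gamma K_\gamma)
-J_\alpha(K_\beta+J_\beta K_\gamma+J_\alpha K_\alpha)=2K_\alpha,
$$
so (\ref{eq}) holds. By Proposition~\ref{crit}, $\nabla^g+\frac12T$ is a
QKT connection on the domain of the basis. By Remark~1 and uniqueness these
local connections agree on overlaps, so they define a QKT connection on
$M$. \QED

\noindent{\bf Remark 2.} Several ingredients have earlier counterparts. That
a QKT connection satisfies (\ref{eq}) is a step of the proof in \cite{Iv},
where $C_\alpha$ is also found by taking traces. The first half of
Lemma~\ref{trace} is \cite[Proposition 2.1]{Iv}, with the same change of
basis. Identity (\ref{a}) is classical; a real version is in \cite{Ga}. For
$D=\nabla^g$, Lemma~\ref{rigid} says that an almost hyper Hermitian
manifold whose three structures are quasi-K\"ahler is hyper K\"ahler. We
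claim no novelty for this case: for such extensions of Hitchin's lemma see
\cite[Theorem 4.2 and Remark 4.3]{MS1}. The tensors $B_\gamma$ of
$\nabla^g$ appear, up to normalisation and trace terms, in
\cite[Section 4]{MS2}. The simplification made here is to apply the lemma
to the auxiliary connection $D$, which shows that (\ref{eq}) is sufficient
as well as necessary.

\medskip
The proof also gives the $sp(1)$-connection forms, namely (\ref{omega}).
Since Proposition~\ref{crit} holds for all $n\ge1$, the conformal
invariance found in \cite[Theorem 2.7]{Iv} follows in all dimensions at
once.

\begin{co}
If $(g,Q)$ has a QKT connection with torsion 3-form $T$ and $f$ is a
positive function, then $(fg,Q)$ has a QKT connection with torsion 3-form
$\bar T=fT+\sum_\mu J_\mu df\wedge F_\mu$.
\end{co}
\Proof Put $\bar F_\alpha=fF_\alpha$ and
$\bar\omega_\alpha=\omega_\alpha-J_\alpha d\ln f$, so that
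$\bar C_\alpha=C_\alpha-2J_\beta d\ln f$. By (\ref{eq}) and (\ref{proj}),
$$
\pi_\alpha\left(d_\alpha\bar F_\alpha-\bar C_\alpha\wedge\bar F_\beta\right)
=fT+J_\alpha df\wedge F_\alpha+2\pi_\alpha(J_\beta df\wedge F_\beta)=\bar T
$$
for each $\alpha$. So $\bar T$ lies in every $\Lambda^+_\alpha$, and
Proposition~\ref{crit} applies to the metric $fg$. \QED

\end{document}
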